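# A short construction of mean curvature flow with surgery in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lynch and Nguyen proved that a closed submanifold of dimension $n\ge8$ with $|A|^2<\frac1{n-2}|H|^2$ admits a mean curvature flow with surgery that terminates after finitely many steps. We give a short proof, including the quantitative form of their theorem. It uses no planarity estimate, no integral estimates and no neck continuation theorem.

## 1. Introduction

Call a manifold *standard* if it is diffeomorphic to $S^n$, to $S^{n-1}\times S^1$, or to the mapping torus $S^{n-1}\tilde\times S^1$ of a reflection.

A *mean curvature flow with surgery* is a sequence of smooth closed flows on intervals $[0,T_1],[T_1,T_2],\dots$. At each $T_i$, finitely many disjoint necks are each replaced by two caps, and then some standard components are discarded. The flow *terminates* when nothing is left. Necks and caps are defined in §3. The formula for attaching the caps is part of the construction, and ours is simpler than that of [LN].

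Put $c_n=\min\{\frac1{n-2},\frac4{3n}\}$, so that $c_n=\frac1{n-2}$ for $n\ge8$.

**Theorem.** *Let $n\ge5$, $m\ge1$, $c<c_n$ and $a>0$. Let $\delta>0$ be sufficiently small in terms of $n,m$. There are $\omega_1,\omega_2,\omega_3>1$, depending only on these data, with the following property. Suppose that a closed immersion $F_0:M^n\to\mathbb R^{n+m}$ satisfies*
$$|A|^2\le R^{-2},\qquad |A|^2+aR^{-2}\le c|H|^2. \tag{1}$$
*Let $H_1\ge\omega_1/R$, $H_2=\omega_2H_1$ and $H_3=\omega_3H_2$. Then there is a mean curvature flow with surgery starting from $F_0$ such that:*

1. *$T_i$ is the first time after $T_{i-1}$ at which $\max|H|=H_3$;*
2. *every surgery takes place in the middle of a $2\delta$-neck of radius $(n-1)/H_1$;*
3. *after surgery and discarding, $|H|<H_2$;*
4. *the flow terminates after finitely many steps.*

*In particular, if $M$ is connected, it is diffeomorphic to $S^n$ or to a finite connected sum of copies of $S^{n-1}\times S^1$ and $S^{n-1}\tilde\times S^1$.*

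Every closed immersion with $|A|^2<c_n|H|^2$ satisfies (1) for some $c,a,R$. So the theorem gives the main theorem of [LN], its quantitative form and its topological corollary (Theorems 1.1 and 8.1 and Corollary 1.2 there).

For $5\le n\le7$, [LN, §5] works with Naff's constant $\frac{3(n+1)}{2n(n+2)}$. Our $c_n$ equals this for $n=7$ and is larger for $n=5,6$.

### Previous results

Huisken and Sinestrari [HS] constructed the flow with surgery for two-convex hypersurfaces. Haslhofer and Kleiner [HK] gave a shorter construction for embedded hypersurfaces. It rests on noncollapsing, which is unavailable in higher codimension. Andrews and Baker [AB] showed that quadratic pinching is preserved in every codimension. Naff [N] proved that smooth pinched flows become asymptotically planar, that is, of codimension one.

The only proof of the surgery theorem that I know is that of [LN]; I could not search the literature. That proof carries Naff's estimate across surgeries, using fine estimates on the caps and a planarity improvement theorem. It then uses Stampacchia iteration, Hamilton's normal necks, neck and hypersurface detection, and a neck continuation theorem.

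### What is new

None of those steps is used here. They are replaced by three arguments.

* Surgery need only control the scalar $|A|^2/|H|^2$. The strong maximum principle then gives the cylindrical estimate across surgeries (§5).
* Blow-up limits have nonnegative sectional curvature, and intrinsic comparison geometry finds the necks (§6). We never need to know that the limits are hypersurfaces.
* Auxiliary surgeries cut the discarded components into spheres of bounded size. This identifies their smooth structure (§7).

Several ideas are borrowed, and are proved below in the form needed. Bending a neck to improve pinching comes from [Ha, HS]. The gradient estimate is that of [HS] as adapted in [LN], and the use of a cap's umbilic tip also appears in [LN]. Proving pinching by blow-up and the strong maximum principle follows White [W]. Section 6 is modelled on Perelman [P, §11], and the use of separated thresholds on [HS, HK]. No result of [LN] is assumed.

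## 2. Background

Write $\Box=\partial_t-\Delta$. Where $H\neq0$, put
$$\rho=1/|H|,\qquad f=|A|^2/|H|^2 .$$
Balls and distances are intrinsic. We use the following standard facts.

**(F1) Smooth flow [AB].** A closed flow exists on a finite maximal interval, at the end of which $\max|A|\to\infty$. Its volume decreases, and
$$\partial_tg=-2\langle H,A\rangle,\qquad (\nabla_t-\Delta)\nabla^kA=\sum_{i+j+l=k}\nabla^iA*\nabla^jA*\nabla^lA, \tag{2}$$
$$\Box|H|^2=-2|\nabla H|^2+2|\langle A,H\rangle|^2,\qquad \Box|A|^2=-2|\nabla A|^2+2R_1 .$$
Here $R_1=\sum_{\alpha,\alpha'}\big(\langle A^\alpha,A^{\alpha'}\rangle^2+|[A^\alpha,A^{\alpha'}]|^2\big)$ in an orthonormal normal frame. Also $|\nabla H|^2\le\frac{n+2}3|\nabla A|^2$.

**(F2) Interior estimates.** Suppose a flow is smooth on $U\times[-\tau,0]$ with $|A|\le\Lambda$, and the time-zero ball $B(p,1)$ is relatively compact in $U$. Then $|\nabla^kA|(p,0)\le C(n,m,k,\tau,\Lambda)$. This is the cutoff argument of [EH] applied to (2), which works in every codimension.

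**(F3) Compactness (see [Br]).** If $|A|\le\Lambda$ on a relatively compact ball $B(p,1/\Lambda)$, then a neighbourhood of $p$ in that ball is a graph of slope at most $1$ over a tangent disc of radius $\epsilon(n,m)/\Lambda$.

Consequently, by Cheeger–Gromov compactness and Arzelà–Ascoli, complete connected pointed immersions with uniform bounds for each $\nabla^kA$ on each ball about the base point subconverge smoothly, after translation, to a complete immersion.

**(F4) Sphere theorem [AB].** For $n\ge4$, a closed connected immersed submanifold with $H\ne0$ and $f\le\frac1{n-1}$ is diffeomorphic to $S^n$.

**(F5) Comparison geometry [Pe, MT].** Let $N$ be complete with $\sec\ge0$.

* Bishop–Gromov volume comparison holds. In its pointwise form, if $J$ is the polar volume density along a minimizing geodesic $\gamma$, then $v=J^{1/(n-1)}$ satisfies $v(0)=0$, $v'(0)=1$ and $(n-1)v''+\operatorname{Ric}(\gamma',\gamma')v\le0$.
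* If $N$ has at least two ends, it contains a line. If it contains a line, it splits off $\mathbb R$ isometrically.
* If $d(p,x_j)\to\infty$ and $d(p,x_j)/r_j\to\infty$, then any complete smooth limit of $(N,r_j^{-2}g,x_j)$ contains a line [MT, Theorem 5.35].

**(F6) Disc theorem [Ko].** Remove the interiors of two disjoint smoothly parametrized closed $n$-discs from a closed manifold. Join the boundaries by $S^{n-1}\times[0,1]$, using these parametrizations. If the discs lie in different components, this forms their connected sum. Otherwise it adds a summand $S^{n-1}\times S^1$ or $S^{n-1}\tilde\times S^1$.

We also need two computations, from [AB] and [C] respectively. Put $Q_b=b|H|^2-|A|^2$ and $Q=Q_{4/(3n)}$. Write $A=h\,H/|H|+A^-$ with $A^-\perp H$.

**Lemma 1.** *The following hold where $H\ne0$.*

(a) *Along the flow, for $0\le b\le\frac4{3n}$,*
$$\Box Q_b\ge\tfrac12|\nabla A|^2+2|h|^2Q_b+6|A^-|^2Q. \tag{3}$$

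(b) *We have $\sec\ge\frac12(\frac1{n-1}-f)|H|^2$. If $f\le\frac1{n-1}$ and all planes containing a unit vector $e$ are flat, then $A=\frac{H}{n-1}(g-e^\flat\otimes e^\flat)$.*

*Proof.* (a) Symmetric matrices satisfy $\langle S,T\rangle^2+|[S,T]|^2\le2|S|^2|T|^2$, as one sees by diagonalizing $S$. Since $A^-$ is trace-free, we may replace $h$ by its trace-free part in the mixed terms of $R_1$. Hence
$$R_1\le|h|^4+4\big(|h|^2-\tfrac1n|H|^2\big)|A^-|^2+2|A^-|^4 .$$
It follows that
$$b|H|^2|h|^2-R_1\ge|h|^2Q_b+|A^-|^2\big(\tfrac4n|H|^2-3|h|^2-2|A^-|^2\big)\ge|h|^2Q_b+3|A^-|^2Q .$$
The gradient terms in $\Box Q_b$ are at least $2\big(1-\frac{4(n+2)}{9n}\big)|\nabla A|^2\ge\frac12|\nabla A|^2$.

(b) In any orthonormal basis, Cauchy–Schwarz and the Gauss equation give
$$\tfrac1{n-1}|H|^2\le|A_{11}+A_{22}|^2+\sum_{i\ge3}|A_{ii}|^2\le|A|^2+2\sec(e_1,e_2).$$
Equality forces $A_{11}+A_{22}=A_{33}=\dots=A_{nn}$, and forces all off-diagonal entries other than $A_{12}=A_{21}$ to vanish. For the last claim take $e_1=e$ and apply this to the planes $e_1\wedge e_2$ and $e_1\wedge e_3$. ∎

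## 3. Surgery

Let $Z(\xi,z)=(\xi,z,0)\in\mathbb R^n\times\mathbb R\times\mathbb R^{m-1}$, with $\xi\in S^{n-1}$, be the unit cylinder. A *$\delta$-neck of radius $r$* is an embedded copy of $S^{n-1}\times[-1/\delta,1/\delta]$ in $M$ on which, after a rigid motion and scaling by $1/r$,
$$F=Z+w,\qquad w\text{ normal to }Z,\qquad \|w\|_{C^{\lfloor1/\delta\rfloor}}\le\delta .$$
Its *middle half* is $\{|z|\le1/(2\delta)\}$.

**The model cap.** Define a smooth function $\phi$ by $\phi=0$ for $z\le0$ and $\phi''=e^{-1/z}$ for $z>0$. Then $\phi(z_1)=1$ for a unique $z_1$, and $1<z_1<4$. The set $\{|x|^2+\phi(z)=1\}\subset\mathbb R^n\times\mathbb R$ is a smooth hypersurface with an umbilic *tip* at $z=z_1$, where $f=\frac1n$. Away from the tip it is parametrized by
$$X(\xi,z)=(y(z)\xi,z,0),\qquad y=\sqrt{1-\phi}.$$
For $0<z<z_1$, its principal curvatures $\kappa_1$ and $\kappa_2=\dots=\kappa_n>0$ satisfy
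$$\frac{\kappa_1}{\kappa_2}=\frac{y'^2+\phi''/2}{1+y'^2}\in(0,1).$$
Therefore $\frac1{n-1}|H|^2-|A|^2=\kappa_1\big(2\kappa_2-\frac{n-2}{n-1}\kappa_1\big)>0$. So $f<\frac1{n-1}$ on the whole open disc $\{z>0\}$.

Put $u=1-y$. Since $\phi''$ is increasing, $\phi'\le z\phi''$ and $\phi\le z^2\phi''$. On $(0,1]$ we also have $u\le\phi$, $u'\le\phi'$ and $u''\ge\phi''/2>0$. Hence
$$|u|+|u'|\le4z\,u''\qquad(0<z\le1). \tag{4}$$

**The surgery.** Fix a cutoff $\chi(z)$ equal to $1$ for $z\le\frac12$ and to $0$ for $z\ge1$. Remove $\{0<z<10\}$ from the neck. At $z=0$ attach the disc $\{z>0\}$ of the model, immersed by
$$\hat F=X+\chi w .$$
For $z\le0$ this formula gives $F$, so the result is smooth. Attach a second disc symmetrically at $z=10$, and undo the scaling and rigid motion. The two open discs are the *caps*, of *radius* $r$.

Since $\xi$ is the polar angle on each cap, undoing a surgery is the operation in (F6).

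**Lemma 2.** *There are $\Gamma>1$ and $\sigma,z_0,\delta_0>0$, depending only on $n,m$, such that the following hold for $\delta\le\delta_0$.*

(a) *On the neck and the caps, $r/\Gamma\le\rho\le\Gamma r$ and $\rho^2|\nabla A|+\rho^3|\nabla^2A|\le\Gamma$. Each cap has diameter at most $\Gamma r$ and volume at least $r^n/\Gamma$. At its tip $f=\frac1n$, whereas $f>\frac1{n-1/2}$ on the neck.*

(b) *Surgery decreases volume by at least $r^n/\Gamma$.*

(c) *Let $f$ and $\hat f$ denote the values before and after surgery. On the first cap, and symmetrically on the second,*
$$\hat f(\xi,z)\le f(\xi,z)-\sigma u''(z)\quad(0<z\le z_0),\qquad \hat f\le\tfrac1{n-1}-\sigma\quad(z\ge z_0).$$

*Proof.* Part (a) follows from $C^4$-closeness to $Z$ and $X$.

The model cap has volume at most $|S^{n-1}|\int_0^{z_1}y^{n-1}(1+|y'|)\,dz\le(4+\frac1n)|S^{n-1}|$. The removed cylinder has volume $10|S^{n-1}|$. This gives (b).

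For $z\le\frac12$ we have $\hat F=F-u(z)(\xi,0,0)$. By symmetry we may fix $\xi$. Since $f$ is a smooth function of the 2-jet of the immersion, there is a function $\Psi$, smooth near the origin, with
$$\hat f=\Psi(j^2w;u,u',u''),\qquad f=\Psi(j^2w;0,0,0).$$
Now $\Psi(0;0,0,s)=(n-1+s^2)/(n-1+s)^2$ has derivative $-2/(n-1)^2$ at $s=0$. For small $\delta$ and $z$, the mean value theorem therefore gives
$$\hat f-f\le-\frac{u''}{(n-1)^2}+C(|u|+|u'|).$$
With (4), this proves the first inequality of (c) for some $z_0\le\frac12$ independent of $\delta$. On the compact set $\{z\ge z_0\}$ the model has $f<\frac1{n-1}$. Decreasing $\sigma$ and $\delta_0$ gives the second inequality. ∎

From now on fix $\delta\le\min\{\delta_0,1/(40\Gamma^3)\}$.

## 4. Derivative estimates

Scale so that $R=1$, and increase $c$ if necessary so that $c>\frac1{n-1}$. Constants may depend on $n,m,c,a,\delta$, and on nothing else unless indicated. Since $\Box|A|^2\le C|A|^4$, there is $t_0>0$ such that the flow from any $F_0$ satisfying (1) exists on $[0,2t_0]$ with $|A|^2\le2$.

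We prove our estimates for a class of flows that makes no reference to curvature thresholds. An *admissible flow* starts from an immersion satisfying (1) and flows smoothly until time $2t_0$. It then performs finitely many of the following operations, in any order:

* flowing smoothly for some time;
* surgery on one $\delta$-neck of any radius $r\le1$;
* discarding components.

Several surgeries may thus occur successively at one instant. A *slice* is any immersion occurring in an admissible flow at a time $t\ge t_0$, including those between such surgeries. Each point of a slice can be followed backwards, either to time $0$ or to the moment when it was *created* in a cap.

By (3), $\min Q>0$ is nondecreasing and $Q_c\ge0$ is preserved under smooth flow. By Lemma 2, surgery preserves $H\neq0$ and $f\le c$. So every slice has
$$H\ne0,\qquad f\le c,\qquad Q\ge(\tfrac4{3n}-c)|H|^2 .$$
Put $G_k=\rho^{2k+2}|\nabla^kA|^2$. At time $t_0$ we have $|H|^2\ge Q\ge a$, so (F2) bounds every $G_k$ at that time.

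**Proposition 3.** *There are constants $C_k$ and $\tau>0$ such that, in every admissible flow:*

(a) *$|\nabla^kA|\le C_k|H|^{k+1}$ on every slice, for every $k$;*

(b) *if surgery is performed at time $t$ on a neck of radius $r$, then no point of its middle half was created during $[t-\tau r^2,t]$.*

*Proof.* **Step 1: $k=1$.** Let $P=|\nabla A|^2/Q$. We have $\Box|\nabla A|^2\le-2|\nabla^2A|^2+C|A|^2|\nabla A|^2$ and $\Box Q\ge\frac12|\nabla A|^2$. Hence
$$\Box P\le-\frac2Q\Big(|\nabla^2A|-\frac{|\nabla A||\nabla Q|}Q\Big)^2+C|A|^2P-\tfrac12P^2\le P\big(C'Q-\tfrac12P\big).$$
If $\Lambda\ge2C'$, then $\Box(P-\Lambda Q)<0$ wherever $P>\Lambda Q$. So smooth flow preserves $P\le\Lambda Q$. For large $\Lambda$ this inequality holds at time $t_0$ and, by Lemma 2(a), on new caps. Thus $G_1$ is bounded.

**Step 2: induction.** Let $k\ge2$. Suppose that $G_0,\dots,G_{k-1}$ are bounded on all slices and that $G_k$ is bounded on new caps. Step 1 gives $|\nabla\rho|+\rho|\Box\rho|\le C$. By (2) and Young's inequality,
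$$\rho^2\Box G_i\le-G_{i+1}+C(1+G_i)\qquad(i=k-1,k).$$
So $W=G_k+(C+1)G_{k-1}$ satisfies $\rho^2\Box W\le C''-W$. The maximum principle bounds $W$ on all slices.

By Lemma 2(a), this applies with $k=2$. Hence (2) gives
$$|\partial_t\rho^2|+\rho^2|\partial_tf|+\rho^2|\partial_tg|\le C. \tag{5}$$

**Step 3: proof of (b).** We first claim that, for a small $\tau'>0$, a cap of radius $r'$ created at time $s$ does not meet the middle half of any subsequent surgery neck up to time $s+\tau'r'^2$.

Otherwise consider the first such neck, and let $r$ be its radius. Until then the cap has evolved intact. If $\tau'$ is small, (5) shows that it still has $\rho\ge r'/(2\Gamma)$, diameter at most $2\Gamma r'$, and $f<\frac1{n-1/2}$ at its tip. Comparing $\rho$ at a common point gives $r'\le2\Gamma^2r$. The cap therefore has diameter at most $4\Gamma^3r<r/(4\delta)$, so it lies inside the neck. The value of $f$ at its tip contradicts Lemma 2(a).

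Now suppose that a point as in (b) was created at a time $s\ge t-\tau r^2$, in a cap of radius $r'$. If $\tau$ is small, (5) gives $r'\ge r/(2\Gamma^2)$. Then $t-s\le4\Gamma^4\tau r'^2$, which contradicts the claim for small $\tau$.

**Step 4: all $k$.** Take $\tau\le t_0$ small. By (b) and (5), the middle half of a surgery neck has evolved smoothly for time $\tau r^2$ with $|A|\le2\Gamma/r$. By (F2), each $r^{k+1}|\nabla^kA|$ is bounded on $\{-1\le z\le11\}$. Hence so is each derivative of the graph function $w$. Thus every $G_k$ is bounded on new caps, and Step 2 proves (a). ∎

In particular, $|\nabla\rho|\le\ell$ on all slices, for a constant $\ell\ge1$ depending only on $n$ and $C_1$.

Part (b) has a further consequence. When several surgeries occur at one instant, the middle half of each neck lies in the manifold as it was before any of them. The closed regions $\{0\le z\le10\}$ are pairwise disjoint. So these surgeries can be regarded as simultaneous surgeries, each in the middle of a $2\delta$-neck.

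## 5. The cylindrical estimate

**Proposition 4.** *For every $\varepsilon>0$ there is $\eta(\varepsilon)>0$ such that, at every point of a slice with $\rho\le\eta(\varepsilon)$, we have $f\le\frac1{n-1}+\varepsilon$ and*
$$f>\tfrac1{n-1}-\eta(\varepsilon)\quad\Longrightarrow\quad|\nabla\rho|\le\varepsilon. \tag{6}$$

*Proof.* Taking the supremum over all slices of all admissible flows, put
$$\beta=\lim_{s\to0}\ \sup\{f(p):\rho(p)\le s\}\le c .$$
If $\beta<\frac1{n-1}$ there is nothing to prove. Otherwise it suffices to prove the following.

*Claim.* If $\rho(p_j)\to0$ and $f(p_j)\to\beta\ge\frac1{n-1}$, then $\beta=\frac1{n-1}$, and $|\nabla\rho|(p_j)\to0$ along a subsequence.

The points $p_j$ occur at times at least $2t_0$ for large $j$. Call a point $p$ at time $t$ *$\theta$-old* if no point of $B(p,\theta\rho(p))$ was created during $[t-\theta^2\rho(p)^2,t]$.

**Case 1: for some $\theta>0$, infinitely many $p_j$ are $\theta$-old.** Rescale so that $\rho(p_j)=1$, and move $p_j$ to the space-time origin. By Proposition 3(a), a subsequence converges smoothly to a flow on $U\times(-s,0]$, where $U$ is a small disc, $s>0$ and $H\neq0$.

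By the definition of $\beta$, the limit has $Q_\beta\ge0$, with equality at the origin. By (3) and the strong maximum principle, $Q_\beta\equiv0$. Since $Q>0$, (3) then gives $\nabla A\equiv0$ and $A^-\equiv0$. In particular $|\nabla\rho|(p_j)\to0$.

Moreover $h$ is parallel. By the Ricci identity and the Gauss equation, its eigenvalues satisfy $\kappa_i\kappa_l(\kappa_i-\kappa_l)=0$. Its nonzero eigenvalues are therefore equal, and $1/\beta$ is an integer. Since $\frac1{n-1}\le\beta<\frac1{n-2}$, we get $\beta=\frac1{n-1}$.

**Case 2: otherwise.** After passing to a subsequence, $p_j$ is not $\theta_j$-old for some $\theta_j\to0$. Let $q_j$ be a point witnessing this, taken at the moment of its creation.

By Proposition 3(a) and (2), both $\psi=f$ and $\psi=|\nabla\rho|^2$ satisfy $\rho|\nabla\psi|+\rho^2|\partial_t\psi|\le C$. Together with (5) and $|\nabla\rho|\le\ell$, this gives
$$\rho(q_j)/\rho(p_j)\to1,\qquad f(q_j)\to\beta,\qquad|\nabla\rho|^2(q_j)-|\nabla\rho|^2(p_j)\to0 .$$

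By symmetry, assume that $q_j$ lies in the first cap of its surgery. Since $\beta\ge\frac1{n-1}$, Lemma 2(c) shows that its coordinate $z(q_j)$ is at most $z_0$ for large $j$. Let $q_j'$ be the point with the same coordinates on the neck just before surgery. Then $\rho(q_j')\to0$, so
$$f(q_j)+\sigma u''(z(q_j))\le f(q_j')\le\beta+o(1).$$
Hence $f(q_j')\to\beta$ and $z(q_j)\to0$. Since $u$ vanishes to infinite order at $0$, it follows that $|\nabla\rho|^2(q_j')-|\nabla\rho|^2(q_j)\to0$.

By Proposition 3(b), the points $q_j'$ are $\theta$-old for a fixed $\theta>0$. Applying Case 1 to them proves the claim. ∎

## 6. Finding necks

A *model* is a complete connected immersed $n$-submanifold of $\mathbb R^{n+m}$ with $H\ne0$ which satisfies:

* the estimates of Proposition 3(a);
* $f\le\frac1{n-1}$;
* the implication (6), at every point and for every $\varepsilon$.

Models have $\sec\ge0$ by Lemma 1(b). The three conditions are scale invariant and pass to smooth pointed limits with $\rho=1$ at the base point. In such a limit $H\neq0$, because $\rho$ is $\ell$-Lipschitz.

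We obtain models in two ways.

**(L1)** Let $N_j$ be components of slices, or connected coverings of such components. Suppose that $|H(p_j)|\to\infty$ and $\sup_{N_j}|H|\le\Omega|H(p_j)|$ for a fixed $\Omega$. By (F3) and Propositions 3 and 4, $(\rho(p_j)^{-1}N_j,p_j)$ subconverges to a model.

**(L2)** Let $N_j$ be models, and suppose that $x_j\in N_j$ and $s_j/\rho(x_j)\to\infty$. Then there are $y_j\in B(x_j,s_j)$ with $\rho(y_j)\le\rho(x_j)$ such that $(\rho(y_j)^{-1}N_j,y_j)$ subconverges to a model.

To see this, let $y_j$ minimize $\rho(y)/(s_j-d(x_j,y))$ on $B(x_j,s_j)$, and put $s_j'=\frac12(s_j-d(x_j,y_j))$. Then $\rho\ge\frac12\rho(y_j)$ on $B(y_j,s_j')$, and $s_j'/\rho(y_j)\ge s_j/(2\rho(x_j))\to\infty$. Now apply (F3).

**Lemma 5.** *A model containing a line is a round cylinder $S^{n-1}\times\mathbb R$.*

*Proof.* The model splits as $\Sigma\times\mathbb R$, with a parallel unit field $e$ along the second factor. By Lemma 1(b), $A(e,\cdot)=0$, so $e$ is a constant vector of $\mathbb R^{n+m}$. By the same lemma, $\Sigma$ is totally umbilic with $H\ne0$ in a hyperplane orthogonal to $e$. Being complete, it covers a round $S^{n-1}$, which is simply connected. ∎

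**Lemma 6.** *Every model has $\lim_{s\to\infty}s^{-n}\operatorname{vol}B(p,s)=0$.*

*Proof.* Suppose that the limit is $\mu>0$. By Bishop–Gromov, every ball of radius $s$ has volume at least $\mu s^n$.

In polar coordinates at $p$, extend the density $J$ by zero beyond the cut locus. Then $J/s^{n-1}$ is nonincreasing in $s$. By dominated convergence it has a positive limit in some direction. So there is a ray $\gamma$ along which $v=J^{1/(n-1)}\ge\alpha s$, with $\alpha>0$.

The function $v$ is positive and concave, so $0\le v'\le1$. By (F5) and Lemma 1(b),
$$1\ge\int_0^\infty(-v'')\,ds\ge\frac\alpha2\int_0^\infty\Big(\frac1{n-1}-f\Big)\frac{s}{\rho^2}\,ds .$$
For $s\ge1$ we have $\rho(\gamma(s))\le(\rho(p)+\ell)s$. Hence, for each $\varepsilon>0$, the set
$$E=\{s\ge1:f(\gamma(s))\le\tfrac1{n-1}-\eta(\varepsilon)\}$$
satisfies $\int_Eds/s<\infty$, and so $|E\cap[0,s]|=o(s)$. We have $|\nabla\rho|\le\ell$ on $E$, and (6) gives $|\nabla\rho|\le\varepsilon$ on $[1,\infty)\setminus E$. As $\varepsilon$ is arbitrary, $\rho(\gamma(s))=o(s)$.

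Apply (L2) with $x_j=\gamma(2j)$ and $s_j=j$. Since $d(p,y_j)\ge j$ and $\rho(y_j)=o(j)$, the limit contains a line by (F5). So it is a cylinder. But its balls of radius $s$ have volume at least $\mu s^n$ for all $s$, a contradiction. ∎

**Lemma 7.** *Every sequence of pointed models $(N_j,p_j)$ with $\rho(p_j)=1$ subconverges to a model.*

*Proof.* By (F3), it suffices to exclude points $x_j\in B(p_j,D)$, with $D$ fixed, such that $\rho(x_j)\to0$ along a subsequence. Given such points, apply (L2) with $s_j=1$.

Since $\rho\ge\frac12$ on $B(p_j,1/(2\ell))$, (F3) gives $\operatorname{vol}B(p_j,1)\ge\mu$ for a fixed $\mu>0$. By Bishop–Gromov, $\operatorname{vol}B(y_j,s)\ge\mu(D+2)^{-n}s^n$ for $s\le D+2$. Since $\rho(y_j)\to0$, the limit model satisfies this bound for all $s$. This contradicts Lemma 6. ∎

**Proposition 8.** *There are constants $L,K>1$ with the following property. Let $\Omega\ge1$, and let $p$ lie in a component $M$ of a slice with $\max_M|H|\le\Omega|H(p)|$. If $|H(p)|$ is sufficiently large in terms of $\Omega$, then:*

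(a) *if $p$ is the midpoint of a minimizing geodesic of length $2L\rho(p)$, then $M$ contains a $\delta$-neck of radius $(n-1)\rho(p)$;*

(b) *$|H|<K|H(p)|$ on the closed ball $\bar B(p,L\rho(p))$.*

It matters that $L$ and $K$ do not depend on $\Omega$.

*Proof.* First consider models with $\rho(p)=1$. There is $L$ for which (a) holds in all of them, with $\delta/2$ in place of $\delta$. Otherwise, by Lemma 7, counterexamples with $L\to\infty$ subconverge to a model containing a line. By Lemma 5 this is a cylinder of radius $n-1$, so the counterexamples eventually contain the required neck.

For this $L$, Lemma 7 gives $K$ such that (b) holds in all models.

Now fix $\Omega$. By (L1), a sequence of counterexamples to the proposition with $|H(p_j)|\to\infty$ subconverges after rescaling to a model. A failure of (b) passes to the limit, which is impossible. If (a) fails, the geodesics subconverge to a minimizing geodesic of length $2L$. The limit then contains a $\delta/2$-neck of radius $n-1$, which gives the required $\delta$-neck for large $j$. ∎

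## 7. Components of large curvature

**Proposition 9.** *Let $M$ be a component of a slice on which $\lambda\le|H|\le\Omega\lambda$. If $\lambda$ is sufficiently large in terms of $\Omega$, then $M$ is standard.*

*Proof.* Suppose that $M_j$ are counterexamples with $\lambda_j\to\infty$. In this proof, constants may depend on $\Omega$.

**Cutting into spheres.** Stop the flow at the given slice. Perform surgeries on $M_j$, one at a time, for as long as a $\delta$-neck of radius at most $1$ remains. This is again an admissible flow, so all our estimates apply.

By Proposition 3(b), every removed region lies in the original $M_j$. So all the radii lie in $[(\Gamma\Omega\lambda_j)^{-1},\Gamma/\lambda_j]$, and the process stops by Lemma 2(b). Call the resulting components *pieces*. They satisfy
$$\Gamma^{-2}\lambda_j\le|H|\le\Gamma^2\Omega\lambda_j$$
and contain no $\delta$-neck of radius at most $1$. By Proposition 8(a), their diameters are at most $2L\Gamma^2/\lambda_j$ for large $j$.

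By (L1), any sequence of pieces with $j\to\infty$ subconverges after rescaling to a compact model. By (F4), this model is diffeomorphic to $S^n$. Hence, for large $j$, every piece is diffeomorphic to $S^n$.

Let $\mathcal G_j$ be the connected graph with one vertex for each piece and one edge for each of these surgeries. By (F6), $M_j$ is the connected sum of $S^n$ with $b_1(\mathcal G_j)$ summands, each $S^{n-1}\times S^1$ or $S^{n-1}\tilde\times S^1$. As $M_j$ is not standard, $b_1(\mathcal G_j)\ge2$.

**Excluding two handles.** Repeatedly deleting the leaves of $\mathcal G_j$ leaves a graph with all valences at least $2$ and some valence at least $3$. So the universal covering tree has a vertex whose removal leaves at least three infinite branches.

Let $\tilde M_j$ be the corresponding covering of $M_j$, scaled by $\lambda_j$. It contains a copy $V_j$ of a piece with its new caps removed, and $\tilde M_j\setminus V_j$ has at least three unbounded components.

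The scaled pieces have bounded diameter and curvature, hence bounded volume. By Lemma 2(a), each therefore has boundedly many new caps. A path in a piece can be rerouted along the boundaries of these caps, at bounded cost per cap. So $V_j\subset B(p_j,D)$ for some $p_j\in V_j$ and a fixed $D$.

Choose three rays from $p_j$ into three different unbounded components. Any path joining two of these rays beyond distance $D$ meets $B(p_j,D)$. By (L1), $(\tilde M_j,p_j)$ subconverges to a model $(N,p)$. The limiting rays are separated in the same way by $\bar B(p,D)$, so $N$ has at least three ends.

Then $N$ contains a line, and Lemma 5 shows that it is a cylinder. A cylinder has only two ends, a contradiction. ∎

The surgeries in this proof serve only to identify $M$. They are not performed in the flow constructed next.

## 8. Proof of the theorem

Set
$$\omega_2=\max\{K,\Gamma\},\qquad\omega_3=2,\qquad\Omega=\omega_2\omega_3(1+\ell L),\qquad H_0=\frac{H_1}{1+\ell L},$$
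so that $H_3=\Omega H_0$. Choose $\omega_1$ so large that, whenever $H_1\ge\omega_1$:

* Propositions 8 and 9 apply with this $\Omega$ at all curvature levels at least $H_0$;
* $r:=(n-1)/H_1\le1$;
* $H_3>\sqrt{2n}$.

**The algorithm.** Flow smoothly until $\max|H|=H_3$. This happens in finite time, by (F1) and $|A|\le|H|$. It first happens after time $2t_0$, since $|H|^2\le2n$ until then.

Now perform surgery on $\delta$-necks of radius $r$, one at a time, until none remains. By Lemma 2(b) this takes finitely many surgeries. As noted after Proposition 3, they amount to simultaneous surgeries on disjoint regions, each in the middle of a $2\delta$-neck of radius $r$. The caps have $|H|\le\Gamma/r<H_2$, so $|H|\le H_3$ still holds.

Let $M'$ be a resulting component containing a point $x$ with $|H(x)|\ge H_2$. We claim that $|H|>H_0$ on $M'$.

Otherwise join $x$ by a minimizing geodesic to a point $y$ with $|H(y)|\le H_0$. Choose $p$ on this geodesic with $|H(p)|=H_1$. Proposition 8(b) gives $d(p,x)>L\rho(p)$. Since $\rho$ is $\ell$-Lipschitz,
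$$d(p,y)\ge\frac{\rho(y)-\rho(p)}{\ell}\ge L\rho(p).$$
Proposition 8(a) now gives a $\delta$-neck of radius $r$ in $M'$. But none remains, so the claim holds.

Thus $H_0\le|H|\le\Omega H_0$ on $M'$, and $M'$ is standard by Proposition 9. Discard all such components. What remains has $|H|<H_2$. If it is nonempty, restart the flow and repeat. The flow is admissible at every stage, and properties 1–3 hold by construction.

**Termination.** Volume never increases, and each surgery removes at least $r^n/\Gamma$. So there are finitely many surgeries in total. Each increases the number of components by at most one, and at a stopping time without surgery at least one component is discarded. Hence there are finitely many stopping times. The algorithm continues as long as anything remains, so it ends with the empty manifold. This proves property 4.

Finally, every discarded component is standard. Undoing the surgeries by (F6) gives the connected sum decomposition of $M$. ∎
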